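\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\swapnumbers \numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjec}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\Wi}{\widetilde}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Essential manifolds of small macroscopic dimension]
{An elementary construction of rationally essential manifolds of
small macroscopic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge 4$ we glue from three tori a rationally essential
$n$-manifold whose universal covering has macroscopic dimension at
most $n-2$. This gives a short direct proof of the theorem by which
Dranishnikov disproved a conjecture of Gromov.
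\end{abstract}

\maketitle \tableofcontents

\section{Introduction}

Macroscopic dimension arose in Gromov's work on positive scalar
curvature \cite{Gr}. He predicted that the universal covering of a
closed $n$-manifold with such curvature looks at most
$(n-2)$-dimensional from far away; a proof was recently announced in
\cite{O}. He also asked what a drop of macroscopic dimension says
about the topology of the manifold. This note concerns the second
question.

\begin{defin}[\cite{Gr}, \cite{Dr1}]
A map defined on a metric space $X$ is {\em uniformly cobounded} if
the diameters of its fibers have a common finite bound. We write
$\dim_{mc}X\le d$ if some continuous map from $X$ to a
$d$-dimensional simplicial complex $K$ is uniformly cobounded. We
write $\dim_{MC}X\le d$ if this map can also be taken Lipschitz for
the standard realization $K\subset\ell_2(K^{(0)})$.
\end{defin}

Thus $\dim_{mc}X\le\dim_{MC}X$. The universal covering $\Wi M$ of a
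closed manifold $M$ always carries a Riemannian metric lifted from
$M$, the choice of which affects neither dimension.

Let $M$ be a closed oriented $n$-manifold with fundamental group
$\pi$ and classifying map $f:M\to B\pi$. It is called {\em
rationally essential} if $f_*([M])\ne 0$ in $H_n(B\pi;\Q)$.

\begin{conjec}[Gromov \cite{Gr}]\label{conj}
Every rationally essential $n$-manifold $M$ has $\dim_{mc}\Wi M=n$.
\end{conjec}

Dranishnikov \cite{Dr1} refuted this by showing that rationally
essential $n$-manifolds with $\dim_{MC}\Wi M<n$ exist for every
$n\ge 4$. We prove his theorem in the following sharper form.

\begin{thm}\label{main}
For every $n\ge 4$ there is a closed smooth rationally essential
$n$-manifold $M$ with $\pi_1(M)=\Z^n\times F_2$ and
$\dim_{MC}\Wi M\le n-2$.
\end{thm}

The proof in \cite{Dr1} sets up almost equivariant homology and
cohomology, Poincar\'e duality between them, and an obstruction
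theory for Lipschitz extensions. It then uses the universality of
the Berstein--\v Svarc class, the vanishing theorem of Block and
Weinberger \cite{BW}, and surgery. A parallel obstruction theory for
$\dim_{mc}$ was developed in \cite{Dr3}. It gives more
counterexamples to Conjecture~\ref{conj} and shows that the
inequality $\dim_{mc}\Wi M<n$ is strictly weaker than
$\dim_{MC}\Wi M<n$.

Our proof writes down both the manifold and the map. From topology
it needs only regular neighborhoods of graphs, general position, van
Kampen's theorem, and the degree of a map. The idea is as follows.
We delete thin handlebodies from two positively oriented tori and
one negatively oriented torus, and glue what is left. The resulting
manifold maps to the torus with degree $2-1=1$, so it is rationally
essential. In the universal covering the pieces are arranged along a
tree without leaves, and there the positive pieces can be paired off
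with adjacent negative ones. Each pair folds into the complement of
a grid in $\R^n$, and this complement is pushed to the
$(n-2)$-skeleton of a cubical tiling.

The choice of the group $\Z^n\times F_2$ and of the class of the
torus is due to Dranishnikov, who also proved that non-amenability
is necessary \cite{Dr2}. The pairing is a geometric form of the
cancellation discovered in \cite{BW}, whose relation to matchings
was worked out by Whyte \cite{Wh}. Pushing the complement of a
skeleton to the dual skeleton is a classical device. Alpert,
Balitskiy, and Guth \cite[Section 3]{ABG} used dual cubical skeleta
to obtain manifolds of large Urysohn width whose universal coverings
have small width. Rationally essential manifolds whose universal
coverings are small in other senses were found by Brunnbauer and
Hanke \cite{BH}.

Theorem~\ref{main} is proved in Sections 2--4. Section 5 is a
supplement. It recovers the remark made in \cite{Dr1} that other
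non-amenable groups can take the place of $F_2$.

\section{Grids in Euclidean space}

Fix $n\ge 4$ and let $T^n=\R^n/\Z^n$. For $i=1,2,3,4$ put
$A_i=i/5+\Z$. The {\em grid} $L_i\subset\R^n$ consists of the points
with at least $n-1$ coordinates in $A_i$. It is a translate of the
$1$-skeleton of the unit cubical tiling. Its open $r$-neighborhood
$L_i(r)$ in the maximum norm consists of the points with at least
$n-1$ coordinates at distance $<r$ from $A_i$. Since $2(n-1)>n$, the
four sets $L_i(1/10)$ are disjoint.

The image of $L_i$ in $T^n$ is a wedge of $n$ circles. Let $H_i$ be
a closed smooth regular neighborhood of this wedge, that is, a small
ball with $n$ thin $1$-handles. Let $\Wi H_i$ be its preimage in
$\R^n$. We choose first the $H_i$ and then $\delta\in(0,1/10)$ so
that
$$
L_i(\delta)\subset\Int\Wi H_i,\qquad \Wi H_i\subset L_i(1/10)
\qquad\text{for all } i.
$$

\begin{prop}\label{round}
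There are Lipschitz functions $\phi_1,\dots,\phi_4:\R\to\R$ with
$|\phi_i(s)-s|\le 1$ such that the following holds for every
$x=(x_1,\dots,x_n)\in\R^n$.

(A) If $x\notin\Int\Wi H_i$, then $\phi_i(x_k)\in\Z$ for at least
two indices $k$.

(B) If $x\in\Wi H_j$, then there are $n-1$ indices $k$ such that
$\phi_i(x_k)\in\Z$ for all $i\ne j$.
\end{prop}
\begin{proof}
Let $\phi_i$ be equal to $0$ on $[0,i/5-\delta]$, equal to $1$ on
$[i/5+\delta,1]$, and linear in between. Extend it by
$\phi_i(s+1)=\phi_i(s)+1$. Then $|\phi_i(s)-s|\le 1$, and
$\phi_i(s)\in\Z$ whenever $s$ is at distance $\ge\delta$ from $A_i$.

In case (A) we have $x\notin L_i(\delta)$, so at least two
coordinates of $x$ are at distance $\ge\delta$ from $A_i$. In case
(B) some $n-1$ coordinates are at distance $<1/10$ from $A_j$, and
hence at distance $>1/10>\delta$ from every other $A_i$.
\end{proof}

\section{A manifold glued from three tori}

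Let $G$ be the graph with one black vertex $b$, two white vertices
$w_1,w_2$, edges $e_1,e_2$ from $b$ to $w_1$, and edges $e_3,e_4$
from $b$ to $w_2$. It is a figure eight, so $T^n\times G=B\pi$ for
$\pi=\Z^n\times F_2$. For a vertex $v$ let
$P_v=T^n\setminus\bigcup_{e_i\ni v}\Int H_i$, and set
$$
M=\bigcup_v\,(P_v\times\{v\})\ \cup\ \bigcup_{i=1}^4(\partial
H_i\times e_i)\ \subset\ T^n\times G.
$$
The cylinder $\partial H_i\times e_i$ joins the two copies of
$\partial H_i$ that occur in the boundaries of the $P_v$. Hence $M$
is a closed $n$-manifold, and we give it the usual smooth structure
of a gluing along boundaries. Orient $P_{w_1}$ and $P_{w_2}$ as
subsets of $T^n$, and orient $P_b$ in the opposite way. Every edge
joins vertices of different colors. So, as for the double of a
manifold, these orientations extend over the cylinders.

Let $\Wi G$ be the tree covering $G$. Its vertices inherit colors,
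and an edge lying over $e_i$ gets the {\em label} $i$. Distinct
edges at a vertex have distinct labels. Let $\Wi M$ denote the
preimage of $M$ in $E=\R^n\times\Wi G$. The part of $\Wi M$ over a
vertex $v$ is $\Wi P_v\times\{v\}$, where
$\Wi P_v=\R^n\setminus\bigcup_i\Int\Wi H_i$ and $i$ runs over the
labels at $v$. These parts are joined by cylinders
$\partial\Wi H_j\times e$, one for each edge $e$, where $j$ is the
label of $e$.

\begin{prop}\label{essential}
The space $\Wi M$ is the universal covering of $M$, the fundamental
group of $M$ is $\pi$, and $M$ is rationally essential.
\end{prop}
\begin{proof}
Since $\Wi H_j\setminus L_j\cong\partial\Wi H_j\times[0,1)$, each
$\Wi P_v$ is a deformation retract of the complement of a union of
grids in $\R^n$. The grids have codimension $n-1\ge 3$, so by
general position $\Wi P_v$ is connected and simply connected. The
manifold $\Wi H_j$ is connected because $L_j$ is, and by general
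position it stays connected when $L_j$ is deleted. Hence
$\partial\Wi H_j$ is connected.

By van Kampen's theorem and induction, the part of $\Wi M$ over any
finite subtree of $\Wi G$ is connected and simply connected.
Therefore so is $\Wi M$. Thus $\pi_1(M)=\pi$, and the inclusion
$f:M\to T^n\times G$ is a classifying map.

Compose $f$ with the projection to $T^n$. A point outside all the
$H_i$ has three preimages, with signs $+,+,-$. So the composition
has degree $1$, and $f_*([M])\ne 0$ in $H_n(B\pi;\Q)$.
\end{proof}

\section{Folding the universal covering}

A {\em perfect matching} in a graph is a set of edges such that
every vertex lies on exactly one of them. The tree $\Wi G$ has one.
Indeed, choose a root and go through the vertices in order of
distance from it. Whenever a vertex has not been matched with its
parent, match it with one of its children. A child exists because
$\Wi G$ has no leaves. We fix such a matching.

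We give the edges of $\Wi G$ length $1$ and give $E$ the maximum
metric. A point of $E$ has $n+1$ coordinates, the last of them in
$\Wi G$. Call a coordinate {\em integral} if it is an integer or a
vertex. The space $E$ is a cubical complex whose $d$-skeleton
$E^{(d)}$ consists of the points with at most $d$ non-integral
coordinates.

\begin{prop}\label{fold}
There is a Lipschitz map $g:E\to E$ that moves every point by at
most $2$ and takes $\Wi M$ into $E^{(n-2)}$.
\end{prop}
\begin{proof}
For a vertex $v$ of $\Wi G$, let $i(v)$ be the label of the matching
edge at $v$ and let $c(v)$ be the black end of that edge. Put
$$
g(x,v)=\bigl(\phi_{i(v)}(x_1),\dots,\phi_{i(v)}(x_n),\,c(v)\bigr).
$$
Over an edge $[v,w]$, with $v$ black, we pass from $g(x,v)$ to
$g(x,w)$ by changing one coordinate at a time. Precisely, cut the
edge into $n+1$ equal segments. As $t$ runs through the $k$th
segment, the $k$th coordinate of $g(x,t)$ moves at constant speed
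along the shortest path from its value in $g(x,v)$ to its value in
$g(x,w)$. The other coordinates stay fixed.

For fixed $t\in[v,w]$ and $k\le n$, the $k$th coordinate of $g(x,t)$
is a convex combination of $\phi_{i(v)}(x_k)$ and $\phi_{i(w)}(x_k)$
with coefficients independent of $x$. The last coordinate does not
depend on $x$. It is within distance $1$ of $w$, since $c(v)$ and
$c(w)$ are neighbors of $w$. Hence $g$ moves points by at most $2$
and is Lipschitz in $x$, uniformly in $t$. Over an edge each
coordinate travels a distance of at most $2$, so $g$ is
$2(n+1)$-Lipschitz in $t$. Thus $g$ is Lipschitz.

It remains to count the non-integral coordinates of $g(x,t)$ for
$(x,t)\in\Wi M$.

1. {\em $t=v$ is a vertex.} Then $x\notin\Int\Wi H_{i(v)}$. By
Proposition~\ref{round}(A), at least two of the first $n$
coordinates are integral. So is the last one. At most $n-2$ remain.

2. {\em $t$ lies inside an edge $[v,w]$ of the matching.} Then
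$i(v)=i(w)$ and $c(v)=c(w)$, so $g(x,t)=g(x,v)$. Since
$(x,v)\in\Wi M$, the first case applies.

3. {\em $t$ lies inside any other edge $[v,w]$.} Let $j$ be its
label. Then $x\in\Wi H_j$, and both $i(v)$ and $i(w)$ differ from
$j$. By Proposition~\ref{round}(B), there are $n$ coordinates,
counting the last one, that are integral in both $g(x,v)$ and
$g(x,w)$. At most one of them is moving at time $t$. So at most $2$
of the $n+1$ coordinates of $g(x,t)$ are non-integral, and
$2\le n-2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $K$ be the barycentric subdivision of $E^{(n-2)}$, and let
$h:\Wi M\to K\subset\ell_2$ be the restriction of $g$. In view of
Proposition~\ref{essential}, we need only check that $h$ is
Lipschitz and uniformly cobounded for the Riemannian metric on
$\Wi M$.

The inclusion $M\to T^n\times G$ is smooth on each of the seven
compact pieces of $M$. Hence it stretches paths by a bounded factor,
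and the inclusion $\Wi M\to E$ is Lipschitz. The realization of the
barycentric subdivision of $E$ in $\ell_2$ is the same piecewise
linear map on every $(n+1)$-cube, up to renaming the basis vectors.
Since $E$ is geodesic, this realization is Lipschitz as well. Thus
$h$ is a composition of three Lipschitz maps.

The group $\pi$ acts by isometries on both $\Wi M$ and $E$. Take a
compact set $C\subset\Wi M$ whose translates cover $\Wi M$. Let $C'$
be the intersection of $\Wi M$ with the closed $4$-neighborhood of
$C$ in $E$. It is compact, so its Riemannian diameter is finite.
Since $g$ moves points by at most $2$, every fiber of $h$ has
diameter at most $4$ in $E$, and therefore lies in a translate of
$C'$. So $h$ is uniformly cobounded.
\end{proof}

REMARK. Higher skeleta give examples with
$\dim_{MC}\Wi M\le\lceil n/2\rceil$. Put $d=\lfloor n/2\rfloor-1$,
replace $n-1$ by $n-d$ in the definition of $L_i$, and let $H_i$ be
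a thin smooth regular neighborhood of $L_i/\Z^n$. The sets
$L_i(1/10)$ are disjoint since $2(n-d)>n$. Each $L_i$ is connected
and has codimension $n-d\ge 3$, so the proof of
Proposition~\ref{essential} is unchanged. Proposition~\ref{round}
now gives $d+1$ indices in (A) and $n-d$ indices in (B). Hence
$g(\Wi M)$ lies in the skeleton of dimension
$\max\{n-d-1,d+1\}=\lceil n/2\rceil$.

\section{Other non-amenable groups}

In this section we use two classical facts; see \cite[Chapter 4 and
Appendix H]{CC}. First, by F\o lner's criterion, a finitely
generated non-amenable group has a finite symmetric generating set
$S\ni 1$ such that $|AS|\ge 2|A|$ for all finite subsets $A$.
Second, by Hall's marriage theorem, a locally finite bipartite graph
has a perfect matching if every finite set of vertices of one color
has at least as many neighbors as elements.

\begin{thm}
For every $n\ge 4$ and every finitely presented non-amenable group
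$\Gamma$ there is a closed rationally essential $n$-manifold $N$
with $\pi_1(N)=\Z^n\times\Gamma$ and $\dim_{MC}\Wi N<n$.
\end{thm}
\begin{proof}
Take $S\subset\Gamma$ as above. Let $G$ now have one edge from $b$
to $w_l$ for each $s\in S$ and $l=1,2$. It has a connected regular
$\Gamma$-covering $\widehat G$ with vertex set
$\Gamma\times\{b,w_1,w_2\}$ and edges from $(\gamma,b)$ to
$(\gamma s,w_l)$. A finite set of vertices of one color, with
projection $A$ to $\Gamma$, has at most $2|A|$ elements and at least
$|AS|$ neighbors. So $\widehat G$ has a perfect matching.

Repeat Sections 2 and 3 with $m=2|S|$ grids, replacing $i/5$ by
$i/(m+1)$ and $1/10$ by $1/(2m+2)$. We get a manifold
$M\subset T^n\times G$ with $\pi_1(M)=\Z^n\times\pi_1(G)$ that maps
to $T^n$ with degree $1$. Let $\widehat M\subset\R^n\times\widehat
G$ be its covering with deck group $\Z^n\times\Gamma$. The arguments
of Section 4 apply to $\widehat G$ and its matching, with any choice
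of shortest paths. They give a Lipschitz uniformly cobounded map
$h:\widehat M\to K$ with $\dim K=n-2$.

Since $\Gamma$ is finitely presented, the kernel of
$\pi_1(M)\to\Z^n\times\Gamma$ is normally generated by finitely many
disjoint smoothly embedded loops. Attach discs along them to obtain
a finite complex $X$. Its universal covering $\Wi X$ is $\widehat M$
with discs attached. For each such disc $D$ take a new vertex $u_D$
and extend $h$ by
$$
h(rz)=r\,h(z)+(1-r)\,u_D,\qquad z\in\partial D,\quad 0\le r\le 1.
$$
This is a Lipschitz map of $\Wi X$ to a complex of dimension at most
$n-1$. Each of its fibers is an old fiber or lies in a single disc,
so it is uniformly cobounded.

Let $N$ be obtained from $M$ by surgery on the same loops. The trace
of the surgery is homotopy equivalent both to $X$ and to $N$ with
cells of dimension $n-1\ge 3$ attached. Hence some map $N\to X$,
which we may take to be Lipschitz, induces an isomorphism of
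fundamental groups. Its lift $\Wi N\to\Wi X$ is a Lipschitz
quasi-isometry, and composing it with $h$ gives
$\dim_{MC}\Wi N\le n-1$. Finally, the loops are null-homotopic in
$T^n$, so the map $M\to T^n$ extends over the trace and yields a map
$N\to T^n$ of degree $1$. As $T^n$ is aspherical, this map factors
up to homotopy through the classifying map of $N$. Thus $N$ is
rationally essential.
\end{proof}

\end{document}
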